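\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\eps}{\varepsilon}
\newcommand{\GG}{\Gamma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\tl}{\tilde{\lambda}}

\begin{document}

\title[Shifted convolution sums]{The optimal eigenvalue dependence in the spectral decomposition of shifted convolution sums}
\author{Claude}
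\date{Autonomous unpublished manuscript}

\keywords{shifted convolution sums, spectral decomposition, Kirillov model, $L^4$-norms, triple products}

\begin{abstract}
Let $\pi_1$, $\pi_2$ be generated by holomorphic or Maass cusp forms of level one whose Laplace eigenvalues have size at most $\Lambda$. Blomer and Harcos decomposed the shifted convolution sums of their Hecke eigenvalues spectrally, and bounded the total mass of the spectral weights by $O(\Lambda^{11})$. We reduce this to $O(\Lambda^{1/2+\eps})$ and prove that the exponent $1/2$ is best possible. More generally, we determine the optimal exponent for all moments and all derivatives of the spectral weights. For the associated Dirichlet series the bound $\Lambda^{12}|s|^{22}$ becomes $(\Lambda^{1/2}+|s|)^{1+\eps}$. All results are unconditional.
\end{abstract}

\subjclass[2020]{Primary 11F30, 11F70, 11F72; Secondary 11F67, 11M41}

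\maketitle
\tableofcontents

\section{Introduction}

Put $G=\PGL_2(\RR)$ and $\GG=\PGL_2(\ZZ)$. We normalize the decomposition
\[L^2(\GG\backslash G)=\int_\tau V_\tau\,d\tau\]
as Blomer and Harcos do in \cite{BH}. Thus $d\tau$ gives mass $1$ to the trivial representation $\tau_0$ and to each cuspidal representation, and it equals $d\nu_\tau/(2\pi i)$ on the Eisenstein spectrum. A representation $\tau\neq\tau_0$ has Hecke eigenvalues $\lambda_\tau(n)$ and Laplace eigenvalue $\lambda_\tau=1/4-\nu_\tau^2$. At level one, either $\nu_\tau\in i\RR$ (principal series), or $\nu_\tau=(k-1)/2$ with $k\geq12$ even (discrete series of weight $k$). We write $\tl_\tau:=1+|\lambda_\tau|$, and to a pair of cuspidal representations $\pi_1,\pi_2$ we attach
\[\Lambda:=\tl_{\pi_1}+\tl_{\pi_2},\qquad \Delta:=|\lambda_{\pi_1}-\lambda_{\pi_2}|.\]
Weight functions $W\in C^d(\RR^\times)$ are measured by
\[\|W\|_{A^d}:=\sum_{j=0}^d\left(\int_{\RR^\times}\langle u\rangle^d\,|W^{(j)}(u)|^2\,d^\times u\right)^{1/2},\qquad \langle u\rangle:=|u|+|u|^{-1},\]
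where $d^\times u:=du/|u|$.

The main theorem of \cite{BH} is the spectral decomposition \eqref{decomp} below, together with an estimate for its weights that is polynomial in $\Lambda$. The purpose of this paper is to find the true exponent of $\Lambda$.

\begin{theorem}\label{theorem1}
Let $\pi_1,\pi_2$ be cuspidal automorphic representations of $\GG\backslash G$. Let $a,b,c\geq0$ be integers, put $d:=12+2a+2b+4c$, and suppose that $\|W_1\|_{A^d}$ and $\|W_2\|_{A^d}$ are finite. To $\pi_{1,2}$ and $W_{1,2}$ one can attach functions $W_\tau:(0,\infty)\to\CC$ with the following properties.

$\bullet$ For all integers $h>0$ and all $Y>0$,
\begin{equation}\label{decomp}
\sum_{m+n=h}\frac{\lambda_{\pi_1}(|m|)\lambda_{\pi_2}(|n|)}{\sqrt{|mn|}}W_1\left(\frac mY\right)W_2\left(\frac nY\right)=\int_{\tau\neq\tau_0}\frac{\lambda_\tau(h)}{\sqrt h}W_\tau\left(\frac hY\right)d\tau.
\end{equation}

$\bullet$ For all $0<\eps<1/4$ and $y>0$,
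\begin{equation}\label{main}
\int_{\tau\neq\tau_0}\tl_\tau^c\left|\left(y\frac d{dy}\right)^aW_\tau(y)\right|d\tau\ll_{\eps,a,b,c}\Lambda^{1/2+c+\eps}\,\mathcal A\,\min(y^{1/2-\eps},y^{1/2-b-\eps}),
\end{equation}
where $\mathcal A:=\sum_{d_1+d_2=d}\|W_1\|_{A^{d_1}}\|W_2\|_{A^{d_2}}$.
\end{theorem}

In \cite[Theorem~1]{BH} the exponent of $\Lambda$ is $11+a+b+2c$, and $d=18+2a+2b+4c$.

\begin{remark}\label{remark1}
For each $y$, the identities \eqref{decomp} with $Y=h/y$ determine $W_\tau(y)$ for almost all $\tau$. Indeed, let $w$ be integrable with $\int_{\tau\neq\tau_0}\lambda_\tau(h)w(\tau)\,d\tau=0$ for all $h$. By strong multiplicity one, $\tau\mapsto(\lambda_\tau(p))_p$ is a Borel injection into a product of compact intervals. By the Hecke relations the image of $w\,d\tau$ annihilates all polynomials, so it vanishes by the Stone--Weierstrass theorem.
\end{remark}

It therefore makes sense to ask whether \eqref{main} is sharp. The exponent $1/2+c$ cannot be lowered for any $a,b,c$.

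\begin{theorem}\label{theorem2}
Fix $W_{1,2}\in C_c^\infty((0,\infty))$, integers $a,c\geq0$, and $y>0$ such that
\begin{equation}\label{fdef}
f(t):=\left(y\frac{\partial}{\partial y}\right)^a\bigl\{W_1(yt)\,W_2(y(1-t))\bigr\}
\end{equation}
is not the zero function. For every sufficiently large $T$ there are cuspidal representations $\pi_1,\pi_2$ in the discrete series with $\Lambda\asymp T^2$ and
\[\int_{\tau\neq\tau_0}\tl_\tau^c\left|\left(y\frac d{dy}\right)^aW_\tau(y)\right|d\tau\gg_{\eps,c,f}\Lambda^{1/2+c-\eps}.\]
\end{theorem}

When $y$ is small or the weights oscillate, we can be more precise.

\begin{theorem}\label{theorem3}
Let $Z\geq1$, and let $W_{1,2}$ be smooth functions supported in $1/2\leq|u|\leq2$ with $W_{1,2}^{(j)}\ll_jZ^j$. Let $0<y\leq4$ and $K_0:=Z+(y\Delta)^{1/2}+y\Lambda^{1/2}$. For all integers $a,c\geq0$ we have
\begin{multline*}
\int_{\tau\neq\tau_0}\biggl(1+\frac{\tl_\tau}{K_0^2}\biggr)^c\left|\left(y\frac d{dy}\right)^aW_\tau(y)\right|d\tau\\
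\ll_{\eps,a,c}(\Lambda Z)^\eps Z^a\,y^{1/2-\eps}\bigl(Z^2+Z\Lambda^{1/2}+\Delta+y\Lambda\bigr)^{1/2}.
\end{multline*}
\end{theorem}

Kim and Sarnak \cite[Appendix~2]{KS} proved $\lambda_\tau(h)\ll_\eps h^{\theta+\eps}$ with $\theta=7/64$. For weights as in Theorem~\ref{theorem3} and all $h,Y\geq1$ it follows that
\begin{multline}\label{sumbound}
\sum_{m\pm n=h}\lambda_{\pi_1}(|m|)\lambda_{\pi_2}(|n|)W_1\left(\frac mY\right)W_2\left(\frac nY\right)\\
\ll_\eps(\Lambda YZ)^\eps\,h^\theta\bigl\{Y(Z^2+Z\Lambda^{1/2}+\Delta)+h\Lambda\bigr\}^{1/2}.
\end{multline}
Here $\Lambda^{1/2}+\Delta$ is comparable to the square root of the analytic conductor of $\pi_1\times\pi_2$. For fixed $h$ and $Z$, we obtain a power saving as soon as $Y$ exceeds this square root by a small power. The estimate for the Dirichlet series improves as well.

\begin{theorem}\label{theorem4}
Let $\pi_1,\pi_2$ be as in Theorem~\ref{theorem1}, and let $c\geq0$ and $k>1+2c$ be real. To $\pi_{1,2}$ and $k$ one can attach functions $F_{k,\tau}$, holomorphic for $\Re s>1/2$, with the following properties.

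$\bullet$ For all integers $h>0$ and $\Re s>1$,
\begin{equation}\label{dirichlet}
\sum_{\substack{m,n\geq1\\m-n=h}}\frac{\lambda_{\pi_1}(m)\lambda_{\pi_2}(n)(mn)^{\frac{k-1}2}}{(m+n)^{s+k-1}}=h^{\frac12-s}\int_{\tau\neq\tau_0}\lambda_\tau(h)F_{k,\tau}(s)\,d\tau.
\end{equation}

$\bullet$ For $1/2+\eps\leq\Re s\leq3/2$,
\[\int_{\tau\neq\tau_0}\tl_\tau^c\,|F_{k,\tau}(s)|\,d\tau\ll_{\eps,c,k}(\Lambda+|s|^2)^{1/2+c+\eps}.\]
\end{theorem}

In \cite[Theorem~2]{BH} the hypothesis is $k>60+12c$ and the bound is $\Lambda^{12+4c}|s|^{22+4c}$. Our upper bounds all rest on the following estimate, which is optimal up to the $\eps$.

\begin{theorem}\label{theorem5}
Fix $W\in C_c^\infty(\RR^\times)$. Let $\pi$ be a cuspidal automorphic representation of $\GG\backslash G$, and let $\phi\in V_\pi$ be the vector that is given by $W$ in the Kirillov model. Then
\[\|\phi\|_{L^4(\GG\backslash G)}\ll_{\eps,W}\tl_\pi^\eps.\]
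\end{theorem}

\begin{remark}
Theorem~\ref{theorem2} concerns the mass of the spectral weights. The sums in \eqref{sumbound} are expected to be smaller than our bound, because of cancellation in the integral over $\tau$. We do not claim that the constant $12$ in Theorem~\ref{theorem1} or the exponents in Theorem~\ref{theorem4} are optimal, and we treat level one only.
\end{remark}

The spectral theory of shifted convolution sums goes back to Selberg \cite{Se} and Good \cite{Go} for holomorphic forms. For Maass forms, approximate decompositions were found by Jutila \cite{Ju} and Sarnak \cite{Sa}. Motohashi \cite{Mo} introduced the Kirillov model into the problem, and the exact decomposition of \cite{BH} was later extended to number fields in \cite{BH2,Ma}. Blomer, Jana and Nelson \cite{BJN} have made it explicit in terms of local $\gamma$-factors and square roots of triple product $L$-values. For \emph{fixed} forms, strong estimates in terms of $s$ or of the oscillation of the weight are available, see \cite{LLY}, \cite{GHH} and \cite[Theorem~5]{BJN}. What is new here is the dependence on the two forms. The explicit formula does not supply it, since one still has to average triple product $L$-values in which all three factors vary.

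We follow \cite{BH} in expanding a product $\phi_1\phi_2$ of two vectors with prescribed Kirillov functions. The control of triple products through the norm of such a product is an idea of Bernstein and Reznikov \cite{BR}. We replace sup-norm and Sobolev bounds by Theorem~\ref{theorem5}, whose vectors are essentially the analytic newvectors of Jana and Nelson \cite{JN}. For Maass forms of weight $0$ the optimal $L^4$-bound is a theorem of Ki \cite{Ki}; see \cite{Zh} for an asymptotic formula and \cite{Fi} for newforms in the depth aspect. The curvature argument of Section~\ref{sec:curv} is adapted from Ki. As he points out, it does not apply to holomorphic forms, whose Whittaker functions do not oscillate. It applies to our vectors, in both series, because they are averages of a distribution that is invariant under the geodesic flow.

The Casimir operator of $\pi_1\otimes\pi_2$ then gives a hypergeometric equation for the kernel of the map $(W_1,W_2)\mapsto W_\tau$. The hypergeometric nature of this kernel is known from \cite{BJN}, but we use only the differential equation. For Theorem~\ref{theorem2} we compute the kernel by Rankin--Cohen brackets. A second moment of triple product $L$-functions shows that the weights cannot concentrate on few $\tau$.

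Throughout, $\eps$ is a small positive number that may change from line to line, $A$ is an arbitrarily large constant, and implied constants may depend on both.

\section{Bounds for cusp forms}

\subsection{The Kirillov model}

We write $e(x):=e^{2\pi ix}$, $\hat f(v):=\int f(x)e(-vx)\,dx$, and
\[n(x):=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad a(u):=\begin{pmatrix}u&0\\0&1\end{pmatrix},\quad k(\varphi):=\begin{pmatrix}\cos\varphi&\sin\varphi\\-\sin\varphi&\cos\varphi\end{pmatrix},\quad w:=k\left(\frac\pi2\right).\]
We recall some facts from \cite[Sections~2--3]{BH}. A smooth vector $\phi$ of $\pi\neq\tau_0$ has the Kirillov function $W_\phi(u):=\int_0^1\phi(n(x)a(u))e(-x)\,dx$, and every element of $C_c^\infty(\RR^\times)$ arises in this way. We have $(n(x)a(r)W)(u)=e(xu)W(ru)$. The standard basis of the Lie algebra acts by\footnote{The sign of the second order term is forced by the Casimir relation. It is printed differently in \cite{BH}, where it plays no role.}
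\begin{equation}\label{lie}
H=2u\partial_u,\qquad R=2\pi iu,\qquad L=-\frac1{2\pi i}\left(\frac{\lambda_\pi}u+u\partial_u^2\right),
\end{equation}
and $\Omega:=-\frac14(H^2-2H+4RL)$ acts by $\lambda_\pi$. For cuspidal $\pi$,
\begin{equation}\label{fourier}
\phi(g)=\sum_{n\neq0}\frac{\lambda_\pi(|n|)}{\sqrt{|n|}}\,(gW_\phi)(n).
\end{equation}
The norm that enters Plancherel's formula is related to the norm of $L^2(\RR^\times,d^\times u)$ by
\begin{equation}\label{norms}
\|\phi\|^2=C_\pi\|W_\phi\|^2,\qquad C_\pi\gg\tl_\pi^{-\eps}.
\end{equation}
In the cuspidal case $C_\pi\asymp L(1,\Ad\pi)\ll\tl_\pi^\eps$, and
\begin{equation}\label{hecke4}
\sum_{n\leq x}|\lambda_\pi(n)|^4\ll x(x\tl_\pi)^\eps.
\end{equation}
For the discrete series \eqref{hecke4} follows from Deligne's bound. For Maass forms, $\theta<1/8$ gives $\sum|\lambda_\pi(n)|^4n^{-1-\eps}\ll\exp\sum_p\lambda_\pi(p)^4p^{-1-\eps}\ll L(1+\eps,\Ad\pi\times\Ad\pi)^2$, and this is $O(\tl_\pi^\eps)$ by \cite[Theorem~2]{Li}.

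For $W\in C_c^\infty(\RR^\times)$ the Weyl element acts by $(wW)(r)=\int_{\RR^\times}j_\pi(ru)W(u)\,d^\times u$, see \cite{CoPS,BrMo}. With $\nu=\nu_\pi$ and $u>0$, the kernel for the discrete series of weight $k$ is
\[j_\pi(u)=2\pi i^k\sqrt u\,J_{2\nu}(4\pi\sqrt u),\qquad j_\pi(-u)=0.\]
For the principal series it is
\[j_\pi(u)=\frac{\pi\sqrt u}{\sin\pi\nu}(J_{-2\nu}-J_{2\nu})(4\pi\sqrt u),\qquad j_\pi(-u)=\pm4\cos(\pi\nu)\sqrt u\,K_{2\nu}(4\pi\sqrt u),\]
with a sign depending on the parity of $\pi$.

\subsection{Bessel functions}

We use the Liouville--Green method \cite[Chapter~6]{Ol} in the following form. Let $B''+QB=0$ on an interval where $Q$ is smooth and positive, and let $\Theta'=Q^{1/2}$. Define functions $\beta_\pm$ by
\begin{equation}\label{LG1}
Q^{1/4}B=\beta_+e^{i\Theta}+\beta_-e^{-i\Theta},\qquad Q^{-1/2}(Q^{1/4}B)'=i\beta_+e^{i\Theta}-i\beta_-e^{-i\Theta}.
\end{equation}
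Differentiation gives
\begin{equation}\label{LG2}
|\beta_+'|+|\beta_-'|\leq\vartheta\,(|\beta_+|+|\beta_-|),\qquad\vartheta:=|Q^{-1/4}(Q^{-1/4})''|.
\end{equation}
In particular, $|\beta_+|+|\beta_-|$ varies by at most a factor $\exp\int\vartheta$.

For the rest of this section $\pi$ is cuspidal and $T:=|\lambda_\pi|^{1/2}$ is large. For the discrete series put $B(z):=\sqrt{2\pi z}\,J_\nu(z)$ and $z_0:=T+T^{1/3}$. For the principal series let $B(z)$ be either of $\sqrt{2z/\pi}\,K_\nu(\pm iz)$, and put $z_0:=1$. In both cases
\[B''+QB=0,\qquad Q(z):=1+\lambda_\pi/z^2,\]
and $\beta_\pm(z)$ tend to limits $b_\pm\ll1$ as $z\to\infty$. We claim that for $z\geq1$
\begin{equation}\label{Basymp}
\begin{split}
B(z)&=\mathbf 1_{z\geq z_0}\,Q(z)^{-1/4}\sum_\pm b_\pm e^{\pm i\Theta(z)}+\EE(z),\\
\EE(z)&\ll T^{-1/2}+\frac{T^{1/2}}{T^{1/3}+|z-T|}.
\end{split}
\end{equation}
Indeed, $\vartheta(z)\ll T^2(z^2+T^2)z^{-1}(z^2+\lambda_\pi)^{-5/2}$, and by \eqref{LG2} we have $\EE(z)\ll Q(z)^{-1/4}\int_z^\infty\vartheta$ whenever this integral is $O(1)$. For the principal series the integral is $O(T^{-1}\log T)$. For the discrete series it is $O(T^{-1})$ if $z\geq2T$, and $O(T^{1/2}(z-T)^{-3/2})$ if $z_0\leq z\leq2T$, where $Q(z)\asymp(z-T)/T$. This proves \eqref{Basymp} for $z\geq z_0$. For $z<z_0$ we use $\nu=T+O(1)$, the uniform bound $J_\nu\ll\nu^{-1/3}$, and the inequality
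\[J_\nu(\nu x)\leq(2\pi\nu)^{-1/2}(1-x^2)^{-1/4}\exp\bigl(-\tfrac13\nu(1-x^2)^{3/2}\bigr),\qquad0<x<1,\]
which follows from \cite[\S8.5, (9)]{Wa}. We also have
\begin{equation}\label{Bsup}
B(z)\ll T^{1/6},\qquad z>0.
\end{equation}
Only the principal series with $z<1$ needs a comment. There $Q$ decreases, so $|B|^2+|B'|^2/Q$ increases and is bounded by its limit at infinity.

\subsection{A fourth moment inequality}\label{sec:curv}

Let $1\leq N\leq T^{1+\eps}$, and let $a_n$ be complex numbers indexed by $N\leq n<2N$. We shall prove
\begin{equation}\label{curv}
\int_1^\infty\int_0^1\Bigl|\sum_na_nB(n\rho)e(nx)\Bigr|^4dx\,\frac{d\rho}{\rho^2}\ll T^\eps N\sum_n|a_n|^4.
\end{equation}

We begin with the error term of \eqref{Basymp}. The inequalities of Hausdorff--Young and H\"older give
\[\int_0^1\Bigl|\sum_na_n\EE(n\rho)e(nx)\Bigr|^4dx\leq\Bigl(\sum_n|a_n|^4|\EE(n\rho)|^2\Bigr)\Bigl(\sum_n|\EE(n\rho)|\Bigr)^2.\]
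For $\rho\geq1$ we have $\sum_n|\EE(n\rho)|\ll T^{1/2+\eps}$, and $\int_1^\infty|\EE(n\rho)|^2\rho^{-2}d\rho\ll N/T$. So the contribution of $\EE$ is admissible.

On $[z_0,\infty)$ the function $Q$ is monotone, with $T^{-2/3}\ll Q\ll T^2$. We split this range into $O(\log T)$ intervals $J$, on each of which $Q\asymp Q_0$ for some $Q_0$. It suffices to prove \eqref{curv} with $\mathbf 1_JQ^{-1/4}e^{\pm i\Theta}$ in place of $B$. After opening the fourth power, the $x$-integral restricts the indices to quadruples
\[(n_1,n_2,n_3,n_4)=(n,\,n+p+q,\,n+p,\,n+q).\]
By Cauchy--Schwarz, those with $pq=0$ contribute
\[\ll N\sum_n|a_n|^4\int_{\rho\geq1,\ n\rho\geq z_0}\frac{d\rho}{\rho^2Q(n\rho)}\ll N\log T\sum_n|a_n|^4.\]

For $pq\neq0$, the variable $\rho$ runs through an interval, and the amplitude is $\asymp Q_0^{-1}\rho^{-2}$. Put $\omega(n):=(n^2+\lambda_\pi/\rho^2)^{1/2}$. Up to sign, the derivative of the phase in $\rho$ is
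\[\omega(n_1)+\omega(n_2)-\omega(n_3)-\omega(n_4)=\int_0^p\int_0^q\omega''(n+s+t)\,ds\,dt.\]
Here $\omega''=\lambda_\pi\rho^{-2}\omega^{-3}$, and $\omega\asymp NQ_0^{1/2}$ on the interval spanned by the $n_j$. Also $\omega\ll N+T$, since $\rho\geq1$. Hence the quotient of the amplitude by the derivative of the phase is
\[\ll\frac{N^3Q_0^{1/2}}{T^2|pq|}\ll\frac{N^2(N+T)}{T^2|pq|}\ll\frac{T^\eps N}{|pq|}.\]
This quotient is an algebraic function of $\rho$ of bounded degree, so it has $O(1)$ intervals of monotonicity. By the first derivative test the $\rho$-integral is $O(T^\eps N/|pq|)$. We now use $|a_{n_1}a_{n_2}a_{n_3}a_{n_4}|\leq\sum_j|a_{n_j}|^4$ and sum over $0<|p|,|q|<N$. This proves \eqref{curv}.

\subsection{The \texorpdfstring{$L^4$}{L4}-norm}

We now prove Theorem~\ref{theorem5}. Right translation preserves the $L^4$-norm. We may therefore assume that $W$ is supported in $(0,\infty)$ and that $W_\phi(u)=W(u/T)$. Let $\mathfrak S(y_0)$ be the set of $g=n(x)a(y)k(\varphi)$ with $x\in\RR/\ZZ$, $y\geq y_0$ and $0\leq\varphi<\pi$. The set $\mathfrak S(\sqrt3/2)$ covers $\GG\backslash G$.

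By \eqref{lie}, a monomial of order $j$ in $H,R,L$ maps $W_\phi$ to a function of norm $O_j(T^j)$. The same is then true for $k(\varphi)W_\phi$, and Sobolev's inequality gives $(k(\varphi)W_\phi)(u)\ll_jT^{1/2}(T/|u|)^j$. So on $\mathfrak S(\sqrt3/2)$ we may truncate \eqref{fourier} at $|n|\leq T^{1+\eps}$, with an error $O(1)$.

Let $\Re\zeta>0$. By \cite[6.618.1, 6.618.3]{GR}, the integral $\int_0^\infty j_\pi(\pm u)e^{-2\pi^2u/\zeta}\,d^\times u$ equals, up to a constant factor in $\{0,1,-1\}$,
\[\sqrt{2\pi\zeta}\,e^{\mp\zeta}I_\nu(\zeta)\qquad\text{or}\qquad\sqrt{2\zeta/\pi}\,e^{\mp\zeta}K_\nu(\zeta)\]
for the discrete or the principal series, respectively. In the first case the factor is $0$ for the lower sign. For fixed $\pi$ the integral is thus bounded and extends continuously to $\Re\zeta=0$. For $g=n(\xi)a(r)wn(v)$ with $r>0$ and $v\neq0$, it follows that
\[\KK_n(g):=\lim_{\eta\to0+}e(n\xi)\int_0^\infty j_\pi(nru)e(vu)e^{-\eta u}\,d^\times u=\epsilon\,B(|n|\rho_g)\,e(nx_g).\]
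Here $|\epsilon|\leq1$, the constant $\epsilon$ and the choice of $B$ depend only on $\pi$ and the signs of $n$ and $v$, and
\[x_g:=\xi-\frac r{2v}=\frac{g\infty+g0}2,\qquad\rho_g:=\frac{\pi r}{|v|}=\pi|g\infty-g0|.\]
By Fourier inversion and dominated convergence,
\[(gW_\phi)(n)=\int_\RR\hat W(v)\,\KK_n(gn(v/T))\,dv.\]
The truncated series \eqref{fourier} is therefore
\[\int_\RR\hat W(v)\,\Phi(gn(v/T))\,dv,\qquad\Phi(g):=\sum_{0<|n|\leq T^{1+\eps}}\frac{\lambda_\pi(|n|)}{\sqrt{|n|}}\KK_n(g).\]
By \eqref{Bsup} we have $\Phi\ll T^2$, so the range $|v|>T/10$ is negligible. For the other $v$, right translation by $n(v/T)$ maps $\mathfrak S(\sqrt3/2)$ into $\mathfrak S(1/2)$. Minkowski's inequality gives $\|\phi\|_4\ll1+\|\Phi\|_{L^4(\mathfrak S(1/2))}$.

For $g=n(x)a(y)k(\varphi)$ we have $\rho_g=2\pi y/|\sin2\varphi|$, and neither $x_g-x$ nor the sign of $g\infty-g0$ depends on $x$. The image under $\rho_g$ of the measure $y^{-2}dy\,d\varphi$ on $y\geq1/2$ is $O(\rho^{-2}\log\rho\,d\rho)$ on $\rho\geq\pi$. The range $\rho>T^{10}$ contributes $O(1)$ trivially. In the remaining range we split $n$ by sign and into dyadic intervals. We apply \eqref{curv} with $a_n=\lambda_\pi(n)/\sqrt n$, and \eqref{hecke4} completes the proof.

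\section{Bounds for the spectral kernels}

\subsection{The kernels}

A function $F\in C_c^\infty(\RR^\times\times\RR^\times)$ is the Kirillov function of a smooth vector of $\pi_1\otimes\pi_2$, that is, of a cusp form on $(\GG\backslash G)^2$. Let $\phi_F$ be its restriction to the diagonal, which decays rapidly together with all its derivatives. Let $W_\tau[F]$ be the Kirillov function of the $\tau$-component of $\phi_F$. The map $F\mapsto W_\tau[F]$ is continuous, and it commutes with $n(x)$, $a(r)$ and the Lie algebra.

Suppose that $F$ is supported in $|u_1|\asymp X_1$, $|u_2|\asymp X_2$. Then
\[F(u_1,u_2)=\iint\hat F(v_1,v_2)\,W(u_1/X_1)e(v_1u_1)\,W(u_2/X_2)e(v_2u_2)\,dv_1\,dv_2\]
for a fixed $W\in C_c^\infty(\RR^\times)$. The two factors are $G$-translates of $W$. Hence Plancherel's formula, \eqref{norms}, H\"older's inequality and Theorem~\ref{theorem5} give
\begin{equation}\label{wiener}
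\int_{\tau\neq\tau_0}C_\tau\|W_\tau[F]\|^2\,d\tau\leq\|\phi_F\|_2^2\ll\Lambda^\eps\|\hat F\|_1^2,
\end{equation}
uniformly in $X_1$ and $X_2$.

For $y>0$ put $F_y(t):=F(yt,y(1-t))$. Every $f\in C_c^\infty(\RR\setminus\{0,1\})$ is of the form $F_1$. If $F_1=0$, then $F=(u_1+u_2-1)F'$ with $F'\in C_c^\infty(\RR^\times\times\RR^\times)$, and the action of $R$ shows that $W_\tau[F](1)=0$. Taking the action of $a(y)$ into account, we obtain a distribution $\ell_\tau$ on $\RR\setminus\{0,1\}$ with
\[W_\tau[F](y)=\ell_\tau(F_y),\qquad y>0.\]
As in \cite[Section~4]{BH}, the $h$-th Fourier coefficient of the spectral expansion of $\phi_F$ at $a(1/h)$ yields
\begin{equation}\label{identity}
\sum_{m+n=h}\frac{\lambda_{\pi_1}(|m|)\lambda_{\pi_2}(|n|)}{\sqrt{|mn|}}f\left(\frac mh\right)=\int_{\tau\neq\tau_0}\frac{\lambda_\tau(h)}{\sqrt h}\,\ell_\tau(f)\,d\tau.
\end{equation}

By \eqref{lie}, the element $\Omega$ acts on $\pi_1\otimes\pi_2$ as
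\begin{equation}\label{casimir}
\Omega=u_1u_2(\partial_1-\partial_2)^2+(u_1+u_2)\left(\frac{\lambda_{\pi_1}}{u_1}+\frac{\lambda_{\pi_2}}{u_2}\right).
\end{equation}
Thus $(\Omega F)_y=\LL F_y$, where
\[\LL:=t(1-t)\frac{d^2}{dt^2}+P(t),\qquad P(t):=\frac{\lambda_{\pi_1}}t+\frac{\lambda_{\pi_2}}{1-t},\]
and consequently
\begin{equation}\label{eigen}
\ell_\tau(\LL f)=\lambda_\tau\,\ell_\tau(f).
\end{equation}
The operator $\LL$ is elliptic on $\RR\setminus\{0,1\}$ and symmetric for $d\mu(t):=dt/|t(1-t)|$. So there is a smooth kernel $\Psi_\tau$ with
\[\ell_\tau(f)=\int f\,\Psi_\tau\,d\mu,\qquad\LL\Psi_\tau=\lambda_\tau\Psi_\tau.\]
We define $\ell_\tau(f)$ by this integral whenever it converges absolutely.

\subsection{The mean square of the kernels}

For $t_0\in\RR\setminus\{0,1\}$ put
\[\delta:=\min(|t_0|,|1-t_0|),\quad U:=\max(|t_0|,|1-t_0|),\quad\kappa:=\frac U\delta,\quad P_0:=\frac\Delta U+\frac\Lambda{\delta U}.\]
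We say that $t$ is \emph{near} $t_0$ if $|t|\asymp|t_0|$ and $|1-t|\asymp|1-t_0|$. Such $t$ form a set of $\mu$-measure $O(1/U)$, which includes the intervals
\[I_j:=\{t:|t-t_0|\leq j\delta/5\},\qquad 1\leq j\leq4.\]
From $P(t)=(\lambda_{\pi_1}-\lambda_{\pi_2})/t+\lambda_{\pi_2}/(t(1-t))$ and the symmetric formula we see that near $t_0$
\begin{equation}\label{Pbound}
P^{(j)}(t)\ll_jP_0\,\delta^{-j},\qquad P_0\ll\Lambda\kappa.
\end{equation}
For $K\geq1$ let $\TT_K$ be the set of $\tau\neq\tau_0$ with $K^2\leq\tl_\tau<4K^2$. For $\tau\in\TT_K$ the differential equation gives
\begin{equation}\label{frequency}
\Psi_\tau''\ll(M/\delta)^2|\Psi_\tau|\quad\text{on }I_4,\qquad M^2:=1+\frac{K^2+P_0}\kappa.
\end{equation}
We measure the size of the kernel by
\[\NN_\tau(t_0):=\int_{I_2}\bigl(|\Psi_\tau|^2+(\delta/M)^2|\Psi_\tau'|^2\bigr)\,d\mu,\]
and we first show that
\begin{equation}\label{ms1}
\int_{\TT_K}\NN_\tau(t_0)\,d\tau\ll(\Lambda K)^\eps MU.
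\end{equation}

Choose $\chi$ supported in $I_4$, equal to $1$ on $I_3$, with $\chi^{(j)}\ll_j\delta^{-j}$. Put $f_0(t):=\chi(t)|t(1-t)|/(\delta U)$. Fix $\psi\in C_c^\infty((1/2,3))$ equal to $1$ on $[1,2]$. For $v\in\RR$ we apply \eqref{wiener} to
\[F(u_1,u_2):=\psi(u_1+u_2)\,f_0\left(\frac{u_1}{u_1+u_2}\right)e(-vu_1).\]
The norm $\|\hat F\|_1$ is not affected by the character $e(-vu_1)$ or by a linear change of variables. We take the coordinates $u_1+u_2$ and $u_i/\delta$, where $i=1$ if $\delta=|t_0|$ and $i=2$ otherwise. In these coordinates the product of the first two factors has bounded support and bounded derivatives. Hence $\|\hat F\|_1\ll1$. For $1\leq y\leq2$ we have $W_\tau[F](y)=(\delta U)^{-1}\widehat{\chi\Psi_\tau}(vy)$. Taking $v=\pm X$, we conclude that
\begin{equation}\label{FT}
\int_{\TT_K}\int_{X\leq|v|\leq2X}|\widehat{\chi\Psi_\tau}(v)|^2\,dv\,d\tau\ll(\Lambda K)^\eps(\delta U)^2X,\qquad X>0.
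\end{equation}

Let $\eta:=c_0\delta/M$ with a small constant $c_0$. For $t\in I_2$, Taylor's formula and \eqref{frequency} give
\[\frac1\eta\int_0^\eta(\chi\Psi_\tau)(t\pm x)\,dx=\Psi_\tau(t)\pm\frac\eta2\Psi_\tau'(t)+O\bigl(c_0^2(|\Psi_\tau(t)|+\eta|\Psi_\tau'(t)|)\bigr).\]
So $|\Psi_\tau(t)|+\eta|\Psi_\tau'(t)|$ is controlled by these two averages. By Plancherel's theorem on $\RR$,
\[\NN_\tau(t_0)\ll\frac1{\delta U}\int_\RR|\widehat{\chi\Psi_\tau}(v)|^2\min\bigl(1,(\eta v)^{-2}\bigr)\,dv.\]
Summing \eqref{FT} over dyadic $X$ gives \eqref{ms1}.

\subsection{Propagation to infinity}

Let $U_K:=C_0(1+\Lambda^{1/2}/K+\Delta/K^2)$, with $C_0$ large in terms of $\eps$. We improve \eqref{ms1} to
\begin{equation}\label{ms2}
\int_{\TT_K}\NN_\tau(t_0)\,d\tau\ll(\Lambda KU)^\eps M\min(U,U_K).
\end{equation}
By the symmetry $t\mapsto1-t$, which exchanges $\pi_1$ and $\pi_2$, we may assume that $t_0\geq10U_K$. At every point beyond $2U_K$ we have $M\asymp K$. It therefore suffices to show that $\NN_\tau(t_0)\ll t_0^{2\eps}\NN_\tau(2U_K)$ for $\tau\in\TT_K$.

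For $t\geq U_K$ write $\Psi_\tau(t)=t^{1/2}u(x)$ with $x=\log t$. Then
\[u''+(\varrho-\nu_\tau^2)u=0,\qquad\varrho(x):=\frac{\lambda_\tau-tP(t)}{t-1},\]
and
\[|\varrho|+|\varrho'|\ll\frac{K^2+\Delta}t+\frac\Lambda{t^2}\ll\frac{K^2U_K}{C_0\,t}.\]
Moreover $\NN_\tau\asymp\int_{\log I_2}(|u|^2+K^{-2}|u'|^2)\,dx$, an integral over an interval of length $\asymp1$.

If $\tau$ is in the principal series, consider $\mathcal H:=|u'|^2+(|\nu_\tau|^2+\eps^2+\varrho)|u|^2$. By the choice of $C_0$ we have $|\varrho|\leq(|\nu_\tau|^2+\eps^2)/2$, so that $\mathcal H\asymp K^2|u|^2+|u'|^2$. Also
\[\mathcal H'=\varrho'|u|^2+2\eps^2\Re(u\bar u')\leq\bigl(O(U_Ke^{-x})+2\eps\bigr)\mathcal H,\]
and the assertion follows by integration.

If $\tau$ is in the discrete series, then $\nu_\tau^2-\varrho\geq9$, and we may treat the real and imaginary parts of $u$ separately. If $uu'>0$ at some point, then $|u|\gg e^{3x}$ as $x\to\infty$. This contradicts \eqref{ms1}, because $\tau$ has mass $1$. Hence $uu'\leq0$ throughout, and both $u^2$ and $u'^2$ are nonincreasing. This completes the proof of \eqref{ms2}.

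We note a qualitative consequence. Cover $\RR\setminus\{0,1\}$ by intervals $I_1$, using $O(1)$ centres $t_0$ for each dyadic size of $\delta$. Since $M\ll_{K,\Lambda}1$, the estimate \eqref{ms2} shows that $\sum_{t_0}(U\kappa)^{-\eps}\NN_\tau(t_0)$ converges for almost all $\tau$ and every $\eps>0$. For these $\tau$, Cauchy--Schwarz gives
\begin{equation}\label{integrable}
\int\min(|t|,|1-t|)^\sigma\,|\Psi_\tau(t)|\,d\mu(t)<\infty,\qquad0<\sigma<1/2.
\end{equation}
On the exceptional null set we replace $\Psi_\tau$ by $0$.

\subsection{Bounds for the transform}

The central estimate of the paper involves no derivatives of the test function. It states that if $f\in L^2(\mu)$ is supported near $t_0$, then
\begin{equation}\label{master}
\int_{\TT_K}|\ell_\tau(f)|\,d\tau\ll(\Lambda KU)^\eps\left(K^2+K\Lambda^{1/2}+\Delta+\frac\Lambda\delta\right)^{1/2}\|f\|_\mu.
\end{equation}

After splitting $f$ into $O(1)$ pieces and moving $t_0$, we may assume that $f$ is supported in $I_1$. Let $\LL_0$ be the self-adjoint realization of $\LL$ on $L^2(I_2,\mu)$ with Dirichlet boundary conditions. Choose $\chi$ supported in the interior of $I_2$, equal to $1$ on $I_1$, with $\chi^{(j)}\ll_j\delta^{-j}$. Put $D:=\kappa M$, and note that $D\geq K$. The function
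\[(\LL_0-\lambda_\tau)(\chi\Psi_\tau)=t(1-t)(\chi''\Psi_\tau+2\chi'\Psi_\tau')\]
has norm $O(D\,\NN_\tau(t_0)^{1/2})$. Therefore
\[\ell_\tau(f)=\langle f,\chi\overline{\Psi_\tau}\rangle_\mu\ll\NN_\tau(t_0)^{1/2}\,\bigl\|(1+i(\LL_0-\lambda_\tau)/D)^{-1}f\bigr\|_\mu.\]
By Weyl's law and the dimension formula, the $\tau$ with $X\leq|\nu_\tau|\leq X+1$ have mass $O(1+X)$. So the $\tau\in\TT_K$ with $\lambda_\tau$ in a given interval of length $D$ have mass $O(D)$, and
\[\sup_{x\in\RR}\int_{\TT_K}\frac{d\tau}{1+(x-\lambda_\tau)^2/D^2}\ll D.\]
Cauchy--Schwarz, the spectral theorem for $\LL_0$, and \eqref{ms2} now bound the left side of \eqref{master} by
\[(\Lambda KU)^\eps\bigl\{(\kappa+K^2+P_0)\min(U,U_K)\bigr\}^{1/2}\|f\|_\mu.\]
Here $P_0U=\Delta+\Lambda/\delta$ and $K^2U_K\ll K^2+K\Lambda^{1/2}+\Delta$. Finally, either $\kappa\ll1$ or $\kappa U\ll1/\delta$. This proves \eqref{master}.

We have $|\lambda_\tau|\asymp\tl_\tau$ for all $\tau\neq\tau_0$. By \eqref{eigen} and \eqref{master}, both sides of \eqref{identity} are thus continuous in the $C^2$-norm on functions with fixed compact support. Hence \eqref{identity} and \eqref{eigen} hold for all $f\in C_c^2(\RR\setminus\{0,1\})$.

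\section{Proof of Theorem~1}

Let $F:=W_1\otimes W_2$ and $E:=u_1\partial_1+u_2\partial_2$, so that $y\partial_yF_y=(EF)_y$. We define
\[W_\tau(y):=\ell_\tau(F_y).\]
By a smooth dyadic partition of unity in each variable we write $F=\sum F^{X_1,X_2}$, with $F^{X_1,X_2}$ supported in $|u_i|\asymp X_i$.

Call the operators $1$, $u$, $u^{-1}$, $u\partial$, $u\partial^2$ \emph{basic}. A product of $n$ basic operators is a linear combination of terms $u^p\partial^j$ with $j\leq2n$ and $j-n\leq p\leq n$. When applied to a dyadic piece of $W$, it gives a function that is
\[\ll\sum_{j\leq2n}\langle u\rangle^n|W^{(j)}(u)|\ll\langle u\rangle^{-1}\|W\|_{A^{2n+4}},\]
by Sobolev's inequality in the variable $\log|u|$. The operators $E$ and $1+u_1+u_2$ are sums of basic operators. By \eqref{casimir}, $\Omega$ is a combination of products of two basic operators, with coefficients $O(\Lambda)$. Since $2(a+b+2c+2)+8=d$, the function $f:=(E^aF^{X_1,X_2})_y$ satisfies
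\begin{equation}\label{pieces}
\LL^jf\ll\frac{\Lambda^j\mathcal A}{(1+y)^b\langle X_1\rangle\langle X_2\rangle},\qquad0\leq j\leq c+1.
\end{equation}
The same bound holds with any smaller value of $a$. Together with \eqref{integrable}, the case $j=0$ shows that $W_\tau$ is well defined and may be differentiated $a$ times under the integral sign. Thus $(y\,d/dy)^aW_\tau(y)$ is the sum of the $\ell_\tau(f)$ over all $X_1,X_2$.

Put $X:=\max(X_1,X_2)$ and $X':=\min(X_1,X_2)$. If $f\neq0$, it is supported near a point with $U\asymp X/y$ and $\kappa\asymp X/X'$. The bracket in \eqref{master} is $O(K^2+\Lambda\kappa)$. We apply \eqref{eigen} $c$ times if $K^2\leq\Lambda\kappa$, and $c+1$ times otherwise. Summing \eqref{master} over dyadic $K$ and using \eqref{pieces}, we find
\begin{align*}
\int_{\tau\neq\tau_0}\tl_\tau^c\,|\ell_\tau(f)|\,d\tau&\ll\frac{(\Lambda\kappa)^{1/2+\eps}\,U^{-1/2+\eps}\,\Lambda^c\mathcal A}{(1+y)^b\langle X_1\rangle\langle X_2\rangle}\\
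&\ll\Lambda^{1/2+c+\eps}\mathcal A\,\frac{y^{1/2-\eps}}{(1+y)^b}\cdot\frac{X^{2\eps}}{\langle X\rangle}\cdot\frac{X'^{-1/2-\eps}}{\langle X'\rangle}.
\end{align*}
The last two factors are summable over dyadic $X$ and $X'$, and \eqref{main} follows. To obtain \eqref{decomp}, we sum \eqref{identity} over the pieces with $a=0$ and $y=h/Y$. Both sides converge absolutely by the estimates just given.

\section{Bounds for triple product \texorpdfstring{$L$}{L}-functions}

Let $\BB_k$ be the set of cuspidal representations of weight $k$. Fix $0<C_1<C_2$. In this section we prove the following auxiliary estimate, in which each $\pi_i$ runs through all weights between $C_1T$ and $C_2T$:
\begin{equation}\label{second}
\sum_{\pi_1,\pi_2,\pi_3}|L(1/2,\pi_1\times\pi_2\times\pi_3)|^2\ll T^{6+\eps}.
\end{equation}

\subsection{Averaging over the weight}

The material of this subsection is standard, cf.\ \cite[Section~8]{ILS}. For $\pi\in\BB_k$ let $\omega_\pi\asymp(kC_\pi)^{-1}$ be the harmonic weight. Fix a nonzero $g\in C_c^\infty((0,\infty))$ with $g\geq0$. Petersson's formula gives
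\begin{equation}\label{petersson}
\sum_{k\text{ even}}g\left(\frac{k-1}T\right)\sum_{\pi\in\BB_k}\omega_\pi\lambda_\pi(m)\lambda_\pi(n)=G_T\mathbf 1_{m=n}+\OO(m,n),
\end{equation}
where $G_T\asymp T$ and
\begin{align*}
\OO(m,n)&:=\sum_{c\geq1}\frac{S(m,n;c)}c\JJ\left(\frac{4\pi\sqrt{mn}}c\right),\\
\JJ(x)&:=2\pi\sum_{k\text{ even}}i^kg\left(\frac{k-1}T\right)J_{k-1}(x)=-2\pi\int_\RR\hat g(v)\sin\left(x\cos\frac{2\pi v}T\right)dv.
\end{align*}
The last equality is the Jacobi--Anger expansion. All moments of $\hat g$ vanish. Taylor expansion in $v$, or the power series of $J_{k-1}$ when $x\leq1$, therefore gives $\JJ(x)\ll x^2T^{-A}$ for $x\leq T^{2-\eps}$. In particular,
\begin{equation}\label{diagonal}
\OO(m,n)\ll T^{-A},\qquad m,n\leq T^{2-\eps}.
\end{equation}
For general $x$ we cut off smoothly at $|v|\leq T/4$ and substitute $v'=T\sin(\pi v/T)$. The phase becomes $x-2xv'^2/T^2$, and the amplitude stays in a bounded set of Schwartz functions. Hence
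\begin{equation}\label{Jasymp}
\JJ(x)=\frac T{\sqrt x}\sum_\pm e^{\pm ix}\JJ_\pm(x)+O(T^{-A}),\qquad x^j\JJ_\pm^{(j)}(x)\ll_j1.
\end{equation}

\subsection{The second moment}

The triple product $L$-function is entire and satisfies the usual functional equation \cite{Ra}. Its gamma factor is a product of four factors $\GG_\CC(s+\mu_j)$ with $0\leq\mu_j\ll T$. Let $r$ be the product of all primes below a large absolute constant. By Deligne's bound,
\[L(s,\pi_1\times\pi_2\times\pi_3)=\mathcal R(s)\sum_{(n,r)=1}\frac{\lambda_{\pi_1}(n)\lambda_{\pi_2}(n)\lambda_{\pi_3}(n)}{n^s},\]
where the Euler factors of $\mathcal R$ at $p\nmid r$ are $1+O(p^{-2\Re s})$. So $\mathcal R$ is holomorphic and uniformly bounded for $\Re s\geq1/2+\eps$. We insert this into
\[|L(1/2)|\leq\frac1\pi\left|\int_{(2)}L(1/2+s)\frac{L_\infty(1/2+s)}{L_\infty(1/2)}e^{s^2}\frac{ds}s\right|\]
and split the $n$-sum smoothly into ranges $n\asymp N$. For $N>T^{4+\eps}$ we move the contour far to the right, and for the other $N$ to $\Re s=\eps$. We then apply Cauchy--Schwarz, and \eqref{petersson} three times. This reduces \eqref{second} to
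\begin{equation}\label{cube}
\frac1N\sum_{(mn,r)=1}\psi\left(\frac mN\right)\overline{\psi\left(\frac nN\right)}\bigl(G_T\mathbf 1_{m=n}+\OO(m,n)\bigr)^3\ll T^{3+\eps}
\end{equation}
for $N\leq T^{4+\eps}$, where $\psi$ is supported in $[1/2,2]$ and $\psi^{(j)}\ll_jT^{j\eps}$.

We may truncate $\OO(m,n)$ at $c\leq C:=NT^{\eps-2}$. Note that
\begin{equation}\label{Csize}
C^2\ll NT^\eps,\qquad C^3\ll N^2T^{\eps-2}.
\end{equation}
Weil's bound and \eqref{Jasymp} give $\OO(n,n)\ll T^{1+\eps}$. So only the term $\OO(m,n)^3$ of \eqref{cube} needs attention. For three moduli $c_i\leq C$ and a choice of three signs, put
\[q:=c_1c_2c_3,\qquad D:=\frac q{[c_1,c_2,c_3]},\qquad\gamma:=\pm\frac1{c_1}\pm\frac1{c_2}\pm\frac1{c_3}.\]
By \eqref{Jasymp} the corresponding contribution is $T^3N^{-5/2}q^{-1/2}\mathcal S$, where
\[\mathcal S:=\sum_{(mn,r)=1}\psi_1\left(\frac mN,\frac nN\right)e(2\gamma\sqrt{mn})\prod_{i=1}^3S(m,n;c_i),\]
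and $\psi_1$ has support and derivatives like those of $\psi\otimes\bar\psi$.

If $\gamma=0$, then $(c_1-c_3)(c_2-c_3)=c_3^2$ after a permutation, so there are $O(CT^\eps)$ such triples. For each of them Weil's bound gives $\mathcal S\ll T^\eps N^2q^{1/2}$. Their total contribution is $O(T^{3+\eps}CN^{-1/2})$, which is admissible by \eqref{Csize}.

Let $\gamma\neq0$. The periodic function $\mathbf 1_{(mn,r)=1}\prod_iS(m,n;c_i)$ is a linear combination of characters $e(\alpha m+\beta n)$ with
\[\alpha=\frac{a_0}r+\sum_{i=1}^3\frac{a_i}{c_i},\qquad\beta=\frac{d_0}r+\sum_{i=1}^3\frac{d_i}{c_i},\qquad a_id_i\equiv1\pmod{c_i}\quad(1\leq i\leq3).\]
The coefficients are $O(D)$, because the homomorphism $(a_i)\mapsto\sum a_i/c_i\bmod1$ has a kernel of order $D$. On multiplying out we see that, for all representatives $\alpha,\beta$ modulo $1$,
\begin{equation}\label{integrality}
\alpha\beta-\gamma^2\in\frac1{r^2q}\ZZ.
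\end{equation}
Poisson summation gives $\mathcal S\ll N^2D\sum_{\alpha,\beta}|I(\alpha,\beta)|$, the sum being over all these representatives, with
\[I(\alpha,\beta):=\int_0^\infty\!\!\int_0^\infty\xi\eta\,\psi_1(\xi^2,\eta^2)\,e\bigl(N(\alpha\xi^2+2\gamma\xi\eta+\beta\eta^2)\bigr)\,d\xi\,d\eta.\]
Let $\sigma_1,\sigma_2$ be the eigenvalues of the quadratic form in the phase, with $|\sigma_1|\geq|\sigma_2|$. Since $|\sigma_1|\geq N|\gamma|$, the second derivative test gives $I(\alpha,\beta)\ll T^\eps(N|\gamma|)^{-1/2}$. By repeated partial integration in $\xi$ or $\eta$ we may discard all terms except those with $N|\alpha|,N|\beta|\ll T^\eps(1+N|\gamma|)$. The support avoids the origin, so by partial integration along the principal axes we may also assume that $|\sigma_2|\leq T^\eps$. The remaining terms satisfy
\begin{equation}\label{determinant}
\alpha\beta-\gamma^2=\frac{\sigma_1\sigma_2}{N^2}\ll\frac{T^\eps(1+N|\gamma|)}{N^2}.
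\end{equation}
We have $q|\gamma|\leq3C^2$. By \eqref{Csize}, \eqref{integrality} and \eqref{determinant}, the product $\alpha\beta$ takes only $O(T^\eps)$ values. It does not vanish: otherwise \eqref{determinant} gives $\gamma^2\ll T^\eps N^{-2}$, while \eqref{integrality} gives $\gamma^2\gg C^{-3}$, contrary to \eqref{Csize}. As $rq\alpha$ and $rq\beta$ are integers, the divisor bound leaves $O(T^\eps)$ pairs $(\alpha,\beta)$. The triples with $\gamma\neq0$ thus contribute
\[\ll\frac{T^{3+\eps}}N\sum_{\substack{c_1,c_2,c_3\leq C\\\gamma\neq0}}\frac D{|q\gamma|^{1/2}}.\]
In view of \eqref{Csize}, it remains to show that the last sum is $O(C^{2+\eps})$.

\subsection{A counting problem}

Write
\[c_1=u_0u_2u_3v_1,\qquad c_2=u_0u_1u_3v_2,\qquad c_3=u_0u_1u_2v_3,\]
where $u_0=(c_1,c_2,c_3)$, $u_0u_1=(c_2,c_3)$, and so on. Then $(u_i,v_i)=1$ for $1\leq i\leq3$, and
\[D=u_0^2u_1u_2u_3,\qquad q\gamma=Dl,\qquad l:=v_1v_2v_3\sum_{i=1}^3\pm\frac{u_i}{v_i}\in\ZZ\setminus\{0\}.\]
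The summand is $u_0(u_1u_2u_3)^{1/2}|l|^{-1/2}$. Restrict to a dyadic box $u_i\asymp U_i$, $v_i\asymp V_i$ $(1\leq i\leq3)$, and put
\[\mathcal U:=U_1U_2U_3,\qquad\mathcal V:=V_1V_2V_3,\qquad X:=\min_iU_i/V_i.\]
Then $u_0\ll CX/\mathcal U$ and $\mathcal V\leq\mathcal U/X^3$. After summing over $u_0$, it suffices to prove that
\begin{equation}\label{box}
\sum_{\text{box}}|l|^{-1/2}\ll\mathcal U^{3/2}X^{-2}.
\end{equation}
Choose $i$ with $U_iV_i$ maximal, and fix the other four variables. There are $O(U_iV_i)$ fractions $u_i/v_i$, and they are $\gg V_i^{-2}$ apart. Apart from $O(1)$ of them, the $j$-th smallest value of $|l|$ is therefore $\gg j\mathcal V/V_i^2$. So the sum over $u_i,v_i$ is $\ll1+U_iV_i(\mathcal VX)^{-1/2}$. The other variables take $O(\mathcal U\mathcal V/(U_iV_i))$ values. Hence the left side of \eqref{box} is
\[\ll(\mathcal U\mathcal V)^{2/3}+\mathcal U\mathcal V^{1/2}X^{-1/2}\leq\mathcal U^{4/3}X^{-2}+\mathcal U^{3/2}X^{-2}.\]
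This proves \eqref{box}, and with it \eqref{second}.

\section{Proof of Theorem~2}

The function $f$ of \eqref{fdef} is supported in some $[t_1,t_2]\subset(0,1)$, and we have $(y\,d/dy)^aW_\tau(y)=\ell_\tau(f)$. In this section implied constants may depend on $f$. Let $\mathcal F$ be the set of pairs $(\pi_1,\pi_2)\in\BB_{k_1}\times\BB_{k_2}$ with
\[t_1T/10\leq k_1-1\leq t_1T/5,\qquad T\leq k_2-1\leq2T.\]
It has $O(T^4)$ elements, and $\Lambda\asymp T^2$ for each of them. We shall prove the lower bound on average over $\mathcal F$.

\subsection{Rankin--Cohen brackets}

Fix a pair in $\mathcal F$. The Jacobi polynomials provide a real orthonormal basis $(p_j)_{j\geq0}$ of $L^2((0,1),\mu)$, in which $p_j$ is $t^{k_1/2}(1-t)^{k_2/2}$ times a polynomial of degree $j$. With $k:=k_1+k_2+2j$, Jacobi's differential equation reads
\[\LL p_j=\lambda p_j,\qquad\lambda:=\tfrac k2\left(1-\tfrac k2\right).\]
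Consider the function $F$ supported on $u_1,u_2>0$ with $F_y(t)=p_j(t)\,y^{k/2}e^{-2\pi y}$. It is a polynomial times $u_1^{k_1/2}u_2^{k_2/2}e^{-2\pi(u_1+u_2)}$, hence a finite sum of tensor products of vectors of pure weight. It has $\Omega$-eigenvalue $\lambda$, so the Lie algebra acts on it through the variable $y$ by the formulas \eqref{lie}. Thus $F$ is a lowest weight vector of weight $k$, and $\phi_F$ is a holomorphic cusp form, namely a Rankin--Cohen bracket. We may write $\phi_F=\sum_{\tau\in\BB_k}c_\tau\phi_\tau$, where $\phi_\tau$ has the Kirillov function $y^{k/2}e^{-2\pi y}\mathbf 1_{y>0}$. Comparing Fourier coefficients, we obtain
\begin{equation}\label{bracket}
\sum_{\substack{m,n\geq1\\m+n=h}}\frac{\lambda_{\pi_1}(m)\lambda_{\pi_2}(n)}{\sqrt{mn}}p_j\left(\frac mh\right)=\sum_{\tau\in\BB_k}c_\tau\frac{\lambda_\tau(h)}{\sqrt h}.
\end{equation}

We now use Ichino's formula \cite[Theorem~1.1]{Ic}. At level one it says that for a unit vector $v$ of $\pi_1\otimes\pi_2\otimes\bar\tau$, finite under the maximal compact subgroup, the squared modulus of the diagonal period is an absolute constant times
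\[\frac{L(1/2,\pi_1\times\pi_2\times\tau)}{L(1,\Ad\pi_1)L(1,\Ad\pi_2)L(1,\Ad\tau)}\int_G\langle gv,v\rangle\,dg.\]
We take $v$ proportional to $F\otimes\bar\phi_\tau$. The squared period is $|c_\tau|^2C_\tau/(C_{\pi_1}C_{\pi_2})$. The vectors $F$ and $\phi_\tau$ have the same normalized matrix coefficient, so the integral is $\asymp\int_0^\infty\cosh(x/2)^{-2k}\sinh x\,dx\asymp1/k$. By \eqref{norms},
\begin{equation}\label{ichino}
|c_\tau|^2\ll k^{\eps-1}L(1/2,\pi_1\times\pi_2\times\tau).
\end{equation}

Expand $f=\sum_jb_jp_j$. The $b_j$ decay faster than any power of $j$. The $p_j$ grow at most polynomially on compact subsets of $(0,1)$, and so do the $c_\tau$, by \eqref{ichino} and the convexity bound. We multiply \eqref{bracket} by $b_j$, sum over $j$, and compare with \eqref{identity}. By Remark~\ref{remark1},
\begin{equation}\label{factor}
\ell_\tau(f)=b_jc_\tau,\qquad\tau\in\BB_{k_1+k_2+2j},
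\end{equation}
and $\ell_\tau(f)=0$ for almost all other $\tau$.

\subsection{The Jacobi coefficients}

We claim that, for a large constant $C_2$,
\begin{equation}\label{bj}
b_j\ll T^{-1/2}\quad\text{for all }j,\qquad b_j\ll k^{-A}\quad\text{for }k>C_2T.
\end{equation}
Write $p=p_j$. Then $p''+Qp=0$ with $Q=(P-\lambda)/(t(1-t))$. If $f_1\in C_c^\infty((0,1))$ and $P-\lambda$ has no zero on its support, then
\begin{equation}\label{parts}
\int f_1p\,d\mu=-\int\left(\frac{f_1}{P-\lambda}\right)''p\,dt.
\end{equation}
For $k>C_2T$ we have $P-\lambda\asymp k^2$ on $[t_1,t_2]$. Iterating \eqref{parts} gives the second bound in \eqref{bj}.

Our choice of weights ensures that $|\lambda_{\pi_1}|\leq(t_1T/10)^2$ and $|\lambda_{\pi_2}|\geq T^2/5$. Hence $P'\leq-T^2/10$ on $[t_1/2,1)$. If $P-\lambda$ has no zero in $[3t_1/4,(1+3t_2)/4]$, then $|P-\lambda|\gg T^2$ on $[t_1,t_2]$, and \eqref{parts} gives $b_j\ll T^{-2}$.

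Otherwise let $t_*$ be this zero. On $[t_1/2,(1+t_2)/2]$ we have $Q\asymp T^2(t_*-t)$ and $Q',Q''\ll T^2$. We apply \eqref{LG1}--\eqref{LG2} to $p$ on $[t_1/2,t_*-T^{-2/3}]$, where $\int\vartheta\ll1$. On $[t_1/2,2t_1/3]$ we have $Q\asymp T^2$ and $\int p^2\ll1$, and hence $\int p'^2\ll T^2$. So $\beta_\pm\ll T^{1/2}$ at one point, and therefore on the whole interval. It follows that $p\ll T^{1/6}$ there, and that $p'\ll T^{5/6}$ at $t_*-T^{-2/3}$. Gronwall's inequality extends the bound for $p$ up to $t_*$. On $[t_*,1)$ the function $p^2$ is convex and tends to $0$ at $1$. Thus
\[p(t)\ll T^{1/6},\qquad t_1/2\leq t<1.\]
We split $f$ smoothly at distance $T^{-2/3}$ from $t_*$. We estimate the inner part trivially and the outer part by \eqref{parts}. This gives
\[b_j\ll T^{1/6}\left(T^{-2/3}+T^{-2}\int_{T^{-2/3}}^\infty x^{-3}\,dx\right)\ll T^{-1/2},\]
and \eqref{bj} is proved.

\subsection{Comparison of moments}

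For $\sigma>0$ put
\[\mathcal M_\sigma:=\sum_{(\pi_1,\pi_2)\in\mathcal F}\ \sum_{T\leq k\leq C_2T}\ \sum_{\tau\in\BB_k}|\ell_\tau(f)|^\sigma.\]
By \eqref{factor}, \eqref{bj}, \eqref{ichino} and \eqref{second},
\begin{equation}\label{M4}
\mathcal M_4\ll T^{\eps-4}\,T^{6+\eps}\ll T^{2+\eps}.
\end{equation}

To bound $\mathcal M_2$ from below, let $N:=T^{2-\eps}$ and consider, for $N/2\leq h\leq N$,
\[S(h):=\sqrt h\sum_{m+n=h}\frac{\lambda_{\pi_1}(m)\lambda_{\pi_2}(n)}{\sqrt{mn}}f\left(\frac mh\right).\]
We apply \eqref{petersson} and \eqref{diagonal} to $\pi_1$ and to $\pi_2$, with functions $g$ supported in the ranges that define $\mathcal F$. Since $\omega_{\pi_i}\ll T^{\eps-1}$, we find
\[\sum_{\mathcal F}|S(h)|^2\gg T^{4-\eps}\sum_{m+n=h}\frac h{mn}\left|f\left(\frac mh\right)\right|^2\gg T^{4-\eps}.\]
In the last step we used that the inner sum is a Riemann sum for $\|f\|_\mu^2>0$. On the other hand, by \eqref{identity}, \eqref{factor} and \eqref{bj},
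\[S(h)=\sum_{T\leq k\leq C_2T}\ \sum_{\tau\in\BB_k}\lambda_\tau(h)\ell_\tau(f)+O(T^{-A}).\]
Again by \eqref{petersson} and \eqref{diagonal}, the matrix $(\lambda_\tau(h))$ with these $\tau$ and $h$ has operator norm $O(T^{1+\eps})$. Summing over $h$ we obtain $NT^{4-\eps}\ll T^{2+\eps}\mathcal M_2$, that is,
\begin{equation}\label{M2}
\mathcal M_2\gg T^{4-\eps}.
\end{equation}

H\"older's inequality with \eqref{M4} and \eqref{M2} gives
\[\mathcal M_1\geq\mathcal M_2^{3/2}\mathcal M_4^{-1/2}\gg T^{5-\eps}.\]
So some pair in $\mathcal F$ contributes $\gg T^{1-\eps}$ to $\mathcal M_1$. All the $\tau$ involved satisfy $\tl_\tau\asymp T^2\asymp\Lambda$, and Theorem~\ref{theorem2} follows.

\section{Proof of Theorems~3 and 4}

Let $f$ be smooth and supported near $t_0$, with $f^{(j)}\ll_j(Z/\delta)^j$ for some $Z\geq1$. Put $K_1^2:=\kappa Z^2+P_0$. By \eqref{Pbound} we have $\|\LL^jf\|_\mu\ll_jK_1^{2j}U^{-1/2}$. We apply \eqref{master} to $f$ when $K\leq K_1$. When $K>K_1$ we use \eqref{eigen} and apply it to $\LL^jf$ with $j$ large. For every $c\geq0$ this gives
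\begin{multline}\label{smooth}
\int_{\tau\neq\tau_0}\biggl(1+\frac{\tl_\tau}{K_1^2}\biggr)^c|\ell_\tau(f)|\,d\tau\\
\ll_c(\Lambda K_1U)^\eps\,U^{-1/2}\left(K_1^2+K_1\Lambda^{1/2}+\Delta+\frac\Lambda\delta\right)^{1/2}.
\end{multline}

For Theorem~\ref{theorem3} we take $f=Z^{-a}(E^a(W_1\otimes W_2))_y$. Then $\delta\asymp U\asymp1/y$ and $K_1\asymp K_0$. Since $y\leq4$, the last bracket in \eqref{smooth} is $O(Z^2+Z\Lambda^{1/2}+\Delta+y\Lambda)$, as required. The bound \eqref{sumbound} follows on applying \eqref{decomp} and Theorem~\ref{theorem3} to $|u|^{1/2}W_1(u)$ and $|u|^{1/2}W_2(\pm u)$.

For Theorem~\ref{theorem4} we put
\[f_s(t):=\mathbf 1_{t>1}\,\frac{(t(t-1))^{k/2}}{(2t-1)^{s+k-1}},\qquad F_{k,\tau}(s):=\ell_\tau(f_s).\]
By \eqref{integrable}, $F_{k,\tau}$ is holomorphic for $\Re s>1/2$. Split $f_s$ smoothly into pieces with $t-1\asymp\delta$, where $\delta$ is dyadic. Each piece is $\kappa^{-k/2}U^{1-\Re s}$ times a function to which \eqref{smooth} applies with $Z=1+|s|$. Both $K_1^2$ and the last bracket in \eqref{smooth} are $O(\kappa(\Lambda+|s|^2))$. So for any $\eps'>0$ the piece contributes
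\begin{equation}\label{dirpiece}
\ll_{\eps'}(\Lambda+|s|^2)^{1/2+c+\eps'}\,\kappa^{1/2+c-k/2+\eps'}\,U^{1/2-\Re s+\eps'}
\end{equation}
to $\int\tl_\tau^c\,|F_{k,\tau}(s)|\,d\tau$. For $\delta\leq1$ we have $U\asymp1$ and $\kappa\asymp1/\delta$. For $\delta\geq1$ we have $U\asymp\delta$ and $\kappa\asymp1$. Since $k>1+2c$ and $\Re s\geq1/2+\eps$, the sum over $\delta$ converges when $\eps'$ is small, and we obtain the stated bound. For $\Re s>1$ we may sum \eqref{identity} over the pieces. The left side becomes $h^{s-1}$ times the series in \eqref{dirichlet}, which completes the proof.

\begin{remark}
For Selberg's original series, which is the case $k=1$, only the pieces with $\delta\gg1/h$ meet the points $m/h$. Summing \eqref{dirpiece} over these with $c=0$, we see that $\sum_{m-n=h}\lambda_{\pi_1}(m)\lambda_{\pi_2}(n)(m+n)^{-s}$ continues holomorphically to $\Re s>1/2$. For $1/2+\eps\leq\Re s\leq3/2$ it is
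\[\ll h^{1/2-\Re s+\theta+\eps}(\Lambda^{1/2}+|s|)^{1+\eps}.\]
\end{remark}

\end{document}
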